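\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PG}{\textup{PG}}
\newcommand{\GL}{\textup{GL}}
\newcommand{\SL}{\textup{SL}}
\newcommand{\SO}{\textup{SO}}
\newcommand{\PGO}{\textup{PGO}}
\newcommand{\PGaO}{\textup{P}\Gamma\textup{O}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\begin{document}
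\title[Transitive BLT-sets in large characteristic]{The classification of transitive BLT-sets of $\cQ(4,q)$ in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{BLT-sets, flocks, transitive group actions, solvable groups, Jacobi polynomials}
\subjclass[2020]{Primary 51E12; Secondary 05E18, 51E20}

\begin{abstract}
Let $q=p^e$ be odd. A BLT-set consists of $q+1$ points of $\cQ(4,q)$, no three of which are collinear with a common point. Li and Xiang recently finished classifying the BLT-sets whose automorphism group is transitive and non-solvable, and left the solvable case open. We remove the non-solvability hypothesis when $p$ is large in terms of $\gcd(e,q+1)$: every transitive BLT-set is then classical, Kantor semifield, Fisher, Fisher--Thas--Walker or Mondello. In particular, for each fixed $e$ only finitely many transitive BLT-sets lie outside these five families.
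\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Let $q=p^e$ be a power of an odd prime. A \emph{BLT-set} of the generalized quadrangle $\cQ(4,q)$ is a set $\cB$ of $q+1$ points, no three of which are collinear with a common point of $\cQ(4,q)$. These sets go back to Bader, Lunardon and Thas \cite{BLT}. Each point of $\cB$ determines a flock of the quadratic cone of $\PG(3,q)$, and two points give isomorphic flocks exactly when they lie in the same orbit of the stabilizer $\Aut(\cB)\leq\PGaO_5(q)$. We call $\cB$ \emph{transitive} if there is only one orbit. A BLT-set also determines a generalized quadrangle of order $(q^2,q)$; see \cite{Knarr}.

The known infinite families of transitive BLT-sets are the classical, Kantor semifield, Fisher, Fisher--Thas--Walker and Mondello families; see \cite{Nelson,LX}. The last is due to Penttila \cite{Penttila}. We refer to them as \emph{the five families}. There are also sporadic examples, such as those of Law and Penttila \cite{LP04} for $q=29$ and $q=59$, and that of Betten \cite{Betten} for $q=41$, whose group is solvable of order $84$.

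Nelson and Penttila \cite{NP} determined the BLT-sets with an irreducible transitive group, and these groups are non-solvable. Li and Xiang \cite{LX} treated the reducible non-solvable groups, and so settled the non-solvable case (Theorem~\ref{thm_LX} below). They left open the classification for solvable groups, and the question whether Betten's example lies in an infinite family.

In this paper we make no assumption on the structure of $G:=\Aut(\cB)$. Put $G_0:=G\cap\PGO_5(q)$, and identify $\PGO_5(q)$ with $\SO_5(q)$. Our main result is the following.

\begin{thm}\label{thm_main}
For every $k\geq1$ there is a constant $p_0(k)$ with the following property. Let $q=p^e$ with $p>p_0(k)$, and let $\cB$ be a transitive BLT-set of $\cQ(4,q)$ on which $G_0$ has at most $k$ orbits. Then $\cB$ belongs to one of the five families.
\end{thm}

Since $G_0\unlhd G$ and $[G:G_0]$ divides $e$, the number of $G_0$-orbits on a transitive BLT-set divides $\gcd(e,q+1)$. This gives the following classification.

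\begin{corollary}\label{cor_main}
Let $q=p^e$ with $p>p_0(\gcd(e,q+1))$. Up to equivalence, a transitive BLT-set of $\cQ(4,q)$ is one of the following:
\begin{enumerate}
\item a classical BLT-set;
\item a Kantor semifield BLT-set;
\item a Fisher BLT-set;
\item a Fisher--Thas--Walker BLT-set;
\item a Mondello BLT-set.
\end{enumerate}
In particular, for each fixed $e$ there are only finitely many other transitive BLT-sets over the fields $\F_{p^e}$.
\end{corollary}

So no new infinite family of transitive BLT-sets, through Betten's example or otherwise, exists over prime fields or over fields of bounded degree. The sporadic examples show that some lower bound on $p$ is needed. The constant $p_0(k)$ is effective, but it is large and we do not evaluate it. Small characteristic remains open.

We deduce Theorem~\ref{thm_main} from a result that does not assume transitivity. Let $T\cong C_{q+1}\times C_{q+1}$ be the torus $\SO_2^-(q)\times\SO_2^-(q)$ of $\SO_5(q)$.

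\begin{thm}\label{thm_torus}
For every $k\geq1$ there is a constant $p_1(k)$ with the following property. Let $p>p_1(k)$, and let $\cB$ be a BLT-set of $\cQ(4,q)$ preserved by a subgroup of $T$ whose orbits on $\cB$ all have length at least $(q+1)/k$. Then $\cB$ belongs to one of the five families.
\end{thm}

As in \cite{LX}, one of our tools is the Weil bound on the group of elements of norm one. It suffices only if the subgroup of $T$ lies in the kernel of a character of small degree. For the other subgroups we use a form $S$ of degree $(q+1)/2$ attached to an arbitrary BLT-set (Theorem~\ref{thm_S}). Its construction is modelled on that of the Segre--Blokhuis--Bruen--Thas hypersurface of an arc; see \cite{BL}. The strategy of drawing differential relations from an exact polynomial identity has a precedent in work of Hanson and Petridis \cite{HP} and of Kalmynin \cite{Kalmynin} on sumsets in multiplicative subgroups. Our arguments use no computer calculation, apart from those behind the quoted Theorem~\ref{thm_LX}.

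Section~\ref{sec:2} contains the reduction to $T$, a character-sum estimate, the form $S$ and some facts on Jacobi polynomials. The characters that are trivial on a subgroup of $T$ form a lattice. In Section~\ref{sec:3} we determine $\cB$ when this lattice has a short vector. In Section~\ref{sec:4} we show that the other case does not occur, and prove the theorems. Section~\ref{sec:5} describes what remains open.

\section{Preliminaries}\label{sec:2}

Put $N:=q+1$, and let $\K$ be the algebraic closure of $\F_q$. Let $\mu_M\leq\K^\times$ be the group of $M$-th roots of unity, and $\chi$ the quadratic character of $\F_q$. For $a\in\F_{q^2}$ write $\bar a:=a^q$. We use the model
\[
V=\F_q\oplus\F_{q^2}\oplus\F_{q^2},\qquad Q(c,a,b)=a\bar a+b\bar b-c^2,
\]
and denote the polarization of $Q$ by $B$. The torus $T=\mu_N\times\mu_N$ acts by $(s,t)(c,a,b)=(c,sa,tb)$. For each point of a BLT-set $\cB$ we fix a representing vector $v=(c,a,b)$ with $c\in\{0,1\}$, and write $v\in\cB$.

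On $V\otimes\K$ we take coordinates $w=(w_0,u_1,u_1',u_2,u_2')$ in which $(c,a,b)\in V$ becomes $(c,a,\bar a,b,\bar b)$. Then $Q=u_1u_1'+u_2u_2'-w_0^2$, and the Frobenius map with fixed set $V$ is $w^\sigma=(w_0^q,u_1'^{\,q},u_1^q,u_2'^{\,q},u_2^q)$. For $v=(c,a,b)$ put
\begin{align*}
\ell_v&:=B(w,v)=\bar au_1+au_1'+\bar bu_2+bu_2'-2cw_0,\\
\Phi&:=B(w,w^\sigma)=u_1^N+u_1'^{\,N}+u_2^N+u_2'^{\,N}-2w_0^N .
\end{align*}
We regard these as elements of the homogeneous coordinate ring $R$ of the quadric over $\K$.

Any three points $v,v',v''$ of a BLT-set span a non-degenerate plane whose perp is an external line. In our model this means that
\begin{equation}\label{eqn_triple}
\chi\bigl(B(v,v')B(v',v'')B(v'',v)\bigr)=-1;
\end{equation}
see \cite[Corollary 4.2]{BOP}. The next lemma is a variant of \cite[Theorem 2.2]{LX}.

\begin{lemma}\label{lem_sign}
Let $H_0\leq T$ preserve $\cB$, put $H:=\{g^2:g\in H_0\}$, and let $v,v'\in\cB$. Then $\chi(B(hv,v'))$ has the same value for all $h\in H$ with $\la hv\ra\neq\la v'\ra$. If $v=v'$, this value is $-1$.
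\end{lemma}
\begin{proof}
By \eqref{eqn_triple}, we can rescale the representatives so that $\chi(B(v,v'))=-1$ for all distinct points. An element $g\in H_0$ maps each new representative to a scalar multiple of another. As $g$ is an isometry, all these scalars have the same quadratic character. The scalars belonging to $g^2$ are therefore squares, and both claims follow.
\end{proof}

A classical BLT-set is the conic in a plane whose perp is an external line. For $q\equiv\pm1\pmod{10}$, the Mondello BLT-set is
\begin{equation}\label{eqn_Mondello}
\{\la(1,x^3a,x^2b)\ra:x\in\mu_N\},\qquad a\bar a=\tfrac15,\quad b\bar b=\tfrac45 .
\end{equation}
For $q\equiv2\pmod3$, the Fisher--Thas--Walker BLT-set comes from the $q$-clan of forms $tX^2+3t^2XY+3t^3Y^2$. It therefore has representatives $v_t$, $t\in\F_q\cup\{\infty\}$, such that
\begin{equation}\label{eqn_FTW}
B(v_t,v_{t'})=\kappa(t-t')^4,\qquad B(v_t,v_\infty)=\kappa\qquad(t,t'\in\F_q)
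\end{equation}
for some $\kappa\ne0$. See \cite[Section 5]{BGR} for both models. For $p>3$ the Gram matrix \eqref{eqn_FTW} has rank $5$, so it determines the set up to equivalence.

\begin{thm}[{see \cite[Theorems 2.3 and 2.4]{LP03}}]\label{thm_known}
A BLT-set lying in a hyperplane is classical or Kantor semifield. A BLT-set with at least $(q+1)/2$ points on a classical BLT-set is classical or Fisher.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{LX}, using \cite{NP}}]\label{thm_LX}
If $\Aut(\cB)$ is transitive and non-solvable, then $\cB$ is classical, Kantor semifield or Fisher--Thas--Walker, or $q\in\{29,59\}$.
\end{thm}

\subsection{A preliminary result from group theory}
We use Mal'cev's theorem: a solvable subgroup of $\GL_n(\K)$ has a triangularizable normal subgroup whose index is bounded in terms of $n$ alone \cite[Theorem 3.6]{Wehrfritz}.

\begin{lemma}\label{lem_group}
There is an absolute constant $c_0$ with the following property. Suppose that $\cB$ spans $V$, that $G$ is solvable and transitive, and that $G_0$ has at most $k$ orbits on $\cB$. Then, up to equivalence, $\cB$ is preserved by a subgroup of $T$ whose orbits all have length at least $N/(c_0k)$.
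\end{lemma}
\begin{proof}
An element of $\SO_5(q)$ fixing every point of $\cB$ multiplies the representatives by scalars whose pairwise products are $1$, so it is the identity. The orbits of $O_p(G_0)\unlhd G$ have a common length dividing $N$. Hence $O_p(G_0)=1$. By Mal'cev's theorem, $G_0$ has a triangularizable normal subgroup $A$ of index at most an absolute constant $c_1$. The unipotent elements of $A$ lie in $O_p(G_0)$, so $A$ is abelian and diagonalizable. Since $A\unlhd G_0\unlhd G$, the length of each $A$-orbit divides $N$ and is at least $N/(c_1k)$.

The eigenvalues of elements of $\SO_5(q)$ lie in $\F_{q^4}$. So the elements of $A_1:=\{g^{(q-1)(q^2+1)}:g\in A\}$ have their eigenvalues in $\mu_N$. Put $H_0:=\{g^2:g\in A_1\}$. The group $A$ is generated by five elements, and $2(q-1)(q^2+1)\equiv-8\pmod N$. Hence each $A$-orbit splits into at most $8^5$ orbits of $H_0$, of equal length.

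Let $V_\psi\leq V\otimes\F_{q^2}$ be the eigenspace for a character $\psi$ of $A_1$. If $\psi^2\neq1$, then $V_\psi$ is totally singular, $\sigma$ maps it to $V_{\psi^{-1}}$, and $B(w,w'^{\,\sigma})$ is a non-degenerate Hermitian form on it. An orthogonal basis for this form splits $V\cap(V_\psi\oplus V_{\psi^{-1}})$ into mutually orthogonal anisotropic $2$-spaces, on which $A_1$ acts with determinant $1$. The remaining eigenspaces span a non-degenerate space of odd dimension on which $H_0$ is trivial. It is an orthogonal sum of a $1$-space and anisotropic $2$-spaces. After scaling $Q$ we obtain our model, with $H_0\leq T$.
\end{proof}

\subsection{A quadratic-character sum estimate}
The proof of the next lemma follows the method of \cite[Section 2.2]{LX}.

\begin{lemma}\label{lem_Weil}
Let $d\geq1$ and $F(X)=\sum_{|i|\leq d}A_iX^i\neq0$, where $A_i\in\F_{q^2}$ and $A_{-i}=\bar A_i$. Let $M\mid N$ with $M>6d\sqrt q$. If $\chi(F(x))$ has the same value for all $x\in\mu_M$ with $F(x)\ne0$, then every root of $F$ in $\K^\times$ has even multiplicity.
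\end{lemma}
\begin{proof}
Put $s=N/M$ and choose $\delta\neq0$ with $\bar\delta=-\delta$. The map $t\mapsto y=(t+\delta)/(t-\delta)$ is a bijection from $\F_q$ to $\mu_N\setminus\{1\}$. The polynomial $f(t)=(t^2-\delta^2)^{2ds}F(y^s)\in\F_q[t]$ has at most $2ds+2$ distinct roots. Suppose that $F$ has a nonzero root of odd multiplicity. As $p\nmid s$, the polynomial $f$ is then not a square in $\K[t]$. The Weil bound \cite[Theorem 5.41]{LN} gives
\[
s(M-2d)-1\leq\Bigl|\sum_{t\in\F_q}\chi(f(t))\Bigr|\leq(2ds+1)\sqrt q ,
\]
which contradicts $M>6d\sqrt q$.
\end{proof}

\subsection{The form attached to a BLT-set}

\begin{thm}\label{thm_S}
Let $q$ be any odd prime power, and let $\cB$ be a BLT-set of $\cQ(4,q)$. There are a form $S\in R$ of degree $N/2$ and a constant $\kappa\in\K^\times$ such that
\begin{equation}\label{eqn_S}
S^2-\Phi=\kappa\prod_{v\in\cB}\ell_v .
\end{equation}
Every element of $\SO_5(q)$ preserving $\cB$ maps $S$ to $\pm S$.
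\end{thm}
\begin{proof}
Let $v\in\cB$. Choose coordinates $X_0,\dots,X_4$ over $\F_q$ in which $Q$ and $\ell_v$ are multiples of $X_0X_4+X_1X_3-X_2^2$ and $X_4$. The ring $R/(\ell_v)$ is the domain $\K[X_0,Y^2,YZ,Z^2]$. In it, $\Phi$ is a nonzero multiple of
\[
X_1X_3^q+X_1^qX_3-2X_2^{q+1}=(YZ^q-Y^qZ)^2=\bigl(X_2(X_3^{(q-1)/2}-X_1^{(q-1)/2})\bigr)^2 .
\]
Thus $\Phi\equiv s_v^2\pmod{\ell_v}$ for a form $s_v$ of degree $N/2$.

Let $v,v',v''\in\cB$ be distinct. The ring $R/(\ell_v,\ell_{v'})$ is the coordinate ring of a non-singular conic. It is a domain, so $s_v=\eta(v,v')s_{v'}$ in it for some sign $\eta(v,v')$. The line $\la v,v',v''\ra^\perp$ is external, so over $\K$ it meets the quadric in two points $w,w^\sigma$ with $\Phi(w)=B(w,w^\sigma)\ne0$. Hence the signs are well defined, and evaluation at $w$ gives $\eta(v,v')\eta(v',v'')\eta(v'',v)=1$. After changing the signs of some $s_v$, we may assume that every $\eta(v,v')$ is $1$.

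List $\cB$ as $v_1,\dots,v_N$. Suppose that a form $S_i$ of degree $N/2$ satisfies $S_i\equiv s_{v_j}\pmod{\ell_{v_j}}$ for $j\leq i$. In $R/(\ell_{v_{i+1}})$, the element $s_{v_{i+1}}-S_i$ is divisible by each of the non-associate primes $\ell_{v_1},\dots,\ell_{v_i}$, and so by their product. Adding a multiple of this product to $S_i$ gives $S_{i+1}$. Put $S:=S_N$. The $\ell_v$ are non-associate primes of $R$ dividing $S^2-\Phi$, so \eqref{eqn_S} follows by comparing degrees. We have $\kappa\neq0$, because $\Phi$ restricts to the non-square $u_1^N+u_2^N$ on the line $w_0=u_1'=u_2'=0$.

Let $S'$ be the image of $S$ under an isometry preserving $\cB$. Then $S'\equiv\pm S\pmod{\ell_v}$ for each $v$. The sign does not depend on $v$, since $\Phi$ is nonzero on each of the conics above. As $N/2<N$, we get $S'=\pm S$.
\end{proof}

\subsection{Representations of \texorpdfstring{$\SL_2$}{SL2} and Jacobi polynomials}\label{sec:2_SL2}
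Give the variables $w_0,u_1,u_1',u_2,u_2'$ the \emph{weights} $(0,0)$, $(1,0)$, $(-1,0)$, $(0,1)$, $(0,-1)$. For a form $F\in R$, let $F_{\alpha,\beta}\in\K[r]$ be its component of weight $(\alpha,\beta)$, evaluated at the point $(1,1,1-r,1,r)$ of the quadric. If $v=(1,a,b)$ is singular, $ab\neq0$ and $\lambda=b\bar b$, then
\begin{equation}\label{eqn_Kdef}
(\ell_v^{\,p^s-1})_{\alpha,\beta}=\bar a^\alpha\,\bar b^\beta\,K^{(s)}_{\alpha,\beta}(r,\lambda),
\end{equation}
where $K^{(s)}_{\alpha,\beta}$ is a polynomial over $\F_p$ that does not depend on $v$.

For $(\alpha,\beta)\in\Z^2$ and $j\geq0$, let $P_j$ be the monic Jacobi polynomial of degree $j$ for the measure $(1-r)^{|\alpha|}r^{|\beta|}\,dr$ on $[0,1]$. Put
\[
n=n_j:=|\alpha|+|\beta|+2j,\qquad h_j:=\binom nj\binom n{j+|\alpha|},
\]
\[
y_j(r):=(1-r)^{\max(-\alpha,0)}\,r^{\max(-\beta,0)}P_j(r).
\]
We recall some classical facts in characteristic zero; see \cite[Chapter III]{Vilenkin} and \cite[Chapter IV]{Szego}.

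\begin{enumerate}
\item[(J1)] Identify $w=(1,u_1,u_1',u_2,u_2')$ with $\left(\begin{smallmatrix}u_1&u_2\\-u_2'&u_1'\end{smallmatrix}\right)\in\SL_2$, and let $\chi_n$ be the character of the $n$-th symmetric power of the natural module. The matrix coefficients of this power with weight $(\alpha,\beta)$ are multiples of $y_j(r)$ if $n=n_j$, and are zero if $n$ is not of this form. The component of weight $(\alpha,\beta)$ of $\chi_{n_j}(wv^{-1})$ is $\bar a^\alpha\bar b^\beta h_jy_j(r)y_j(\lambda)$.
\item[(J2)] We have $\cC y_j=(n_j+1)^2y_j$, where
\[
\cC:=(\alpha+\beta+1)^2-4r(1-r)\frac{d^2}{dr^2}-4\bigl(\beta+1-(\alpha+\beta+2)r\bigr)\frac d{dr}.
\]
\item[(J3)] Put $\theta:=r(1-r)\,d/dr$ and $y_{-1}:=0$. Then
\[
ry_j=y_{j+1}+B_jy_j+C_jy_{j-1},\qquad \theta y_j=A_j'y_{j+1}+B_j'y_j+C_j'y_{j-1}.
\]
For $j\geq1$ the coefficients are rational functions of $j$ of absolutely bounded degree, defined over $\Z[\frac12]$. Their denominators are products of $n-1,n,n+1,n+2$. In particular,
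\[
C_j=\frac{j(j+|\alpha|)(j+|\beta|)(j+|\alpha|+|\beta|)}{n^2(n^2-1)} .
\]
At $j=\infty$ we have $(B_j,C_j)=(\frac12,\frac1{16})$, $(A_j',B_j',C_j')/j=(-1,0,\frac1{16})$ and $h_{j+1}/h_j=16$.
\end{enumerate}

Call $(\alpha,\beta)$ a \emph{digit} if $|\alpha|+|\beta|\leq p-1$, and call $(\alpha,\beta,j)$ a \emph{term} if $n_j\leq p-1$. For a term, $y_j$ is $p$-integral and $p\nmid h_j$; we reduce both modulo $p$. In characteristic $p$ the operator $\cC$ depends only on $(\alpha,\beta)$ modulo $p$, and both $\cC$ and $\theta$ are linear over $\K[r^p]$.

For $v=(1,a,b)$ and $w_0=1$ we have $\ell_v=\tr(wv^{-1})-2$. In characteristic $p$,
\[
(\tau+\tau^{-1}-2)^{p-1}=\frac{\tau^p+\tau^{-p}-2}{\tau+\tau^{-1}-2}=\sum_{|i|<p}(p-|i|)\tau^i ,
\]
which says that $(\tr-2)^{p-1}=\chi_{p-1}+2\sum_{n\leq p-2}\chi_n$. By (J1),
\begin{equation}\label{eqn_K1}
K^{(1)}_{\alpha,\beta}(r,\lambda)=\sum_{j:\ n_j\leq p-1}\epsilon_jh_j\,y_j(r)y_j(\lambda),
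\end{equation}
where $\epsilon_j=2$ if $n_j\leq p-2$, and $\epsilon_j=1$ otherwise. If instead $v=(0,a,b)$ is singular, then $\ell_v=\tr(wv^*)$ for a matrix $v^*$ of rank one, and $\ell_v^{\,p-1}$ is the trace of $wv^*$ on the $(p-1)$-th symmetric power. In this case $(\ell_v^{\,p-1})_{\alpha,\beta}$ involves only a term with $n_j=p-1$.

\begin{lemma}\label{lem_digits}
\begin{enumerate}
\item[(1)] Distinct terms whose digits are congruent modulo $p$ have distinct eigenvalues $(n_j+1)^2$ modulo $p$.
\item[(2)] Let $(\alpha,\beta)=\sum_{i<s}p^i(\alpha_i,\beta_i)$, where each $(\alpha_i,\beta_i)$ is a digit. If $\lambda\neq0,1$, then $K^{(s)}_{\alpha,\beta}(r,\lambda)$ is a nonzero element of $\K[r]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let two terms have parameters $n,n'$ and equal eigenvalues. Then $n=n'$ or $n+n'=p-2$. If their digits are equal, then $n\equiv n'\pmod 2$, so $n=n'$ and the terms coincide. If the digits differ in exactly one coordinate, then $n+n'\geq p$ and $n\not\equiv n'\pmod2$. If they differ in both, then $n+n'\geq2p$. Neither is possible.

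(2) We use induction on $s$, starting from $K^{(0)}_{0,0}=1$. Since $p^s-1=(p-1)+p(p^{s-1}-1)$,
\begin{equation}\label{eqn_Krec}
K^{(s)}_{\alpha,\beta}=\sum_{(\alpha',\beta')+p(\alpha'',\beta'')=(\alpha,\beta)}K^{(1)}_{\alpha',\beta'}\,\bigl(K^{(s-1)}_{\alpha'',\beta''}\bigr)^p .
\end{equation}
By \eqref{eqn_K1} and (1), the right side is a sum of eigenvectors of $\cC$ with distinct eigenvalues, one for each term. The summand for $(\alpha_0,\beta_0,0)$ is nonzero, by $y_0(\lambda)\neq0$ and the induction hypothesis.
\end{proof}

\section{The short-vector case}\label{sec:3}

In this section and the next, $H_0\leq T$ preserves the BLT-set $\cB$, and $H:=\{g^2:g\in H_0\}$. We assume that every $H$-orbit on $\cB$ has length at least $N/k$, and that $p>36k^2$. In particular, $N/k>6\sqrt q$.

\begin{lemma}\label{lem_conic}
Let $M\mid N$ with $M>6\sqrt q$. Let $v\in\cB$, $v_0\in V$ and $v_1\in V\otimes\F_{q^2}$. Suppose that the vectors $v_0+xv_1+x^{-1}v_1^\sigma$, $x\in\mu_M$, are images of $v$ under $H$ and represent distinct points. Then $\cB$ is classical or Fisher.
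\end{lemma}
\begin{proof}
These points span a non-degenerate plane $\pi$, and $\pi^\perp$ is external. The map $X\mapsto v_0+Xv_1+X^{-1}v_1^\sigma$ parametrizes the conic in $\pi$. Let $v'\in\cB$. If $B(v_1,v')=0$, then $v'$ lies in the plane $\la v_1,v_1^\sigma\ra^\perp$. Otherwise Lemmas \ref{lem_sign} and \ref{lem_Weil} show that $B(v_0+Xv_1+X^{-1}v_1^\sigma,v')$ has a double root. Then $v'^\perp\cap\pi$ is tangent to the conic, so the projection of $v'$ to $\pi$ is singular. Its projection to $\pi^\perp$ is then singular too, and hence zero.

Thus $\cB$ lies in two planes. One of them contains at least $N/2\geq3$ points of $\cB$, so it meets $\cQ(4,q)$ in a classical BLT-set. Now apply Theorem \ref{thm_known}.
\end{proof}

If some $(c,a,b)\in\cB$ has $ab=0$, then Lemma \ref{lem_conic} applies to its $H$-orbit. If $c=0$ for all points of $\cB$, then Theorem \ref{thm_known} applies. So we assume from now on that
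\begin{equation}\label{eqn_generic}
ab\neq0\ \text{ for all }(c,a,b)\in\cB,\qquad\text{and}\qquad c=1\ \text{ for some }(c,a,b)\in\cB .
\end{equation}
Then $H$ acts regularly on the orbit of each point with $c=1$, so $N/k\leq|H|\leq N$. The lattice
\[
\Lambda:=\{(n,m)\in\Z^2:\ s^{-n}t^m=1\text{ for all }(s,t)\in H\}
\]
has index $|H|$ in $\Z^2$. We call a nonzero vector $(n,m)$ \emph{short} if $\max(|n|,|m|)\leq\sqrt q/(6k)$.

\begin{proposition}\label{prop_short}
If $\Lambda$ contains a short vector, then $\cB$ is classical, Fisher, Fisher--Thas--Walker or Mondello.
\end{proposition}
\begin{proof}
Write the short vector as $g(j,i)$ with $\gcd(i,j)=1$. The isometries $a\mapsto\bar a$, $b\mapsto\bar b$ and $a\leftrightarrow b$ normalize $T$, so we may assume that $g\geq1$ and $i\geq j\geq0$. The elements of $H$ with $s^j=t^i$ form a subgroup of index at most $g$. This subgroup is $\{(x^i,x^j):x\in\mu_M\}$ for some $M\mid N$, and $M\geq N/(kg)>6i\sqrt q$. Fix $v=(1,a,b)\in\cB$ and put $\lambda=b\bar b$. If $i=1$, then Lemma \ref{lem_conic} applies to $v$. So assume that $i>j\geq1$.

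For $v'=(c',a',b')\in\cB$, put
\[
F_{v,v'}(X):=a\bar a'X^i+\bar aa'X^{-i}+b\bar b'X^j+\bar bb'X^{-j}-2c',
\]
and define $F_{v',v'}$ in the same way, with constant term $-2c'^{\,2}$. By Lemmas \ref{lem_sign} and \ref{lem_Weil}, the nonzero roots of these Laurent polynomials have even multiplicity. Put
\[
\cK(s,t):=(1-\lambda)(s+s^{-1}-2)+\lambda(t+t^{-1}-2).
\]
If $c'=1$ and $b'\bar b'=\lambda$, then $F_{v,v'}(X)=\cK(s_0X^i,t_0X^j)$, where $s_0=a/a'$ and $t_0=b/b'$.

Let $\omega^2=\lambda/(\lambda-1)$, so that $\omega\neq0,\pm1$. The curve $\cK=0$ in $(\K^\times)^2$ has the normalization
\[
s=\frac{z(1-\omega z)}{z-\omega},\qquad t=\frac{1-\omega z}{z(z-\omega)},\qquad z\in\K\setminus\{0,\omega,\omega^{-1}\}.
\]
This map is injective, except that $z=1$ and $z=-1$ both give the node $(1,1)$. On the normalization consider
\[
\psi:=s^jt^{-i}=z^{i+j}\Bigl(\frac{z-\omega}{1-\omega z}\Bigr)^{i-j},
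\]
and let $e_z$ be the order of vanishing of $\psi-\psi(z)$ at $z$. The numerator of $\psi'/\psi$ is $(i+j)(z-\omega)(1-\omega z)+(i-j)(1-\omega^2)z$. It is nonzero, because $p$ does not divide both $i+j$ and $i-j$. Hence
\begin{equation}\label{eqn_ram}
\sum_z(e_z-1)\leq2 .
\end{equation}
The map $X\mapsto(s_0X^i,t_0X^j)$ is an isomorphism onto the curve $s^jt^{-i}=s_0^jt_0^{-i}$. So the multiplicity of a root of $\cK(s_0X^i,t_0X^j)$ is the sum of the $e_z$ over the points $z$ above the corresponding point of $\cK=0$.

Apply this to $F_{v,v}$, which has $2i$ nonzero roots counted with multiplicity. Each $z\neq\pm1$ with $\psi(z)=1$ has $e_z$ even, so $e_z\leq2(e_z-1)$. Therefore
\begin{equation}\label{eqn_six}
2i=\sum_{\psi(z)=1}e_z\leq2+2\sum_{\psi(z)=1}(e_z-1)\leq6 .
\end{equation}
Write $X^iF_{v,v}=(1-\lambda)D^2$ with $D$ monic. Then $D(1)=0$ and $X^iD(1/X)=\pm D$.

If $(i,j)=(2,1)$, the coefficient of $X$ in $D$ is nonzero, which forces the plus sign. So $D=(X-1)^2$ and $\lambda=4/3$. If $i=3$, then $D=X^3+dX^2\pm(dX+1)$, and the coefficients of $X^5$ and $X^4$ in $D^2$ are $2d$ and $d^2\pm2d$. For $j=1$ the first must be zero and the second nonzero, which is impossible. For $j=2$ we get $d=\mp2$, and $D(1)=0$ forces $D=(X-1)(X^2+3X+1)$ and $\lambda=4/5$.

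In both remaining cases the fibre $\psi=1$ contributes $2$ to the sum \eqref{eqn_ram}. Indeed, $e_1+e_{-1}=4$ when $i=2$, and equality holds in \eqref{eqn_six} when $i=3$. So $\psi$ is unramified on all other fibres over $\K^\times$.

Now let $v'\in\cB$ be arbitrary. If $c'=0$, then $F_{v',v'}=a'\bar a'X^{-i}(X^{i+j}-1)(X-1)$ has a simple root, since $p>5$. Hence $c'=1$. The argument above, applied to $v'$, gives $b'\bar b'=\lambda$. As $F_{v,v'}$ has multiple roots, we must have $s_0^jt_0^{-i}=1$. Counting points, we conclude that
\[
\cB=\{\la(1,x^ia,x^jb)\ra:x\in\mu_N\}.
\]

By Lemma \ref{lem_sign}, $\chi(F_{v,v}(x))=-1$ for $1\neq x\in\mu_M$. Suppose that $(i,j)=(2,1)$. Then $F_{v,v}(x)=-\frac13(x+x^{-1}-2)^2$, so $\chi(-3)=-1$ and $q\equiv2\pmod3$. Substituting $x=(t+\delta)/(t-\delta)$ and rescaling the vectors gives the Gram matrix \eqref{eqn_FTW}. So $\cB$ is Fisher--Thas--Walker.

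Suppose that $(i,j)=(3,2)$. Then $F_{v,v}(x)=\frac15(x+x^{-1}-2)(x+x^{-1}+3)^2$. Since $H$ consists of squares, $x=y^2$ with $y\in\mu_N$. Thus $x+x^{-1}-2=(y-\bar y)^2$ is a nonsquare of $\F_q$. Hence $\chi(5)=1$, so $q\equiv\pm1\pmod{10}$ and $\cB$ is the Mondello BLT-set \eqref{eqn_Mondello}.
\end{proof}

\section{The case without short vectors}\label{sec:4}

We keep the assumptions of Section \ref{sec:3}, including \eqref{eqn_generic}, and suppose that $\Lambda$ has no short vector. All implied constants depend only on $k$, and $p$ is taken sufficiently large in terms of $k$. We study the form
\[
W:=\sum_{v\in\cB}\ell_v^{\,q-1}.
\]
We first use $S$ to show that certain weight components of $W$ satisfy a differential equation whose only finite singular points are $0$ and $1$. We then show that the expansion of Subsection \ref{sec:2_SL2} does not allow this.

\subsection{A differential equation}
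We work in the affine chart
\[
(w_0,u_1,u_1',u_2,u_2')=(x,1,\rho,y,z),\qquad\rho:=x^2-yz,
\]
where forms become polynomials in $x,y,z$. The \emph{type} of a monomial $x^iy^jz^l$ is $(i+j+l,\,j-l)$. If $F$ is a form of degree $d$, then $F_{d-n,m}$ is its part of type $(n,m)$, evaluated at $(x,y,z)=(1,1,r)$. Put
\[
\Delta F:=F_{xx}-4F_{yz},\qquad\nabla F\cdot\nabla F':=F_xF'_x-2F_yF'_z-2F_zF'_y,
\]
and $|\nabla F|^2:=\nabla F\cdot\nabla F$. We call $F$ \emph{harmonic} if $\Delta F=0$.

\begin{proposition}\label{prop_PDE}
We have $S(0,0,0)^2\neq1$. Modulo terms of degree at least $q$,
\[
(S^2-1)W\equiv|\nabla S|^2,\qquad(S^2-1)\Delta S\equiv2S|\nabla S|^2 .
\]
\end{proposition}
\begin{proof}
Put $\Pi:=S^2-\Phi$. At the origin $\Phi=1$ and $\ell_v=\bar a\neq0$, so the first claim follows from \eqref{eqn_S}.

Let $A,C$ be constant vectors with $u_1$-coordinates $A_1,C_1$. Direct calculation gives $\Delta B(w,A)=6A_1$ and
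\[
\nabla B(w,A)\cdot\nabla B(w,C)=2A_1B(w,C)+2C_1B(w,A)-2B(A,C).
\]
The coordinates of $w^\sigma$ are $q$-th powers, so $w^\sigma$ behaves as a constant vector under differentiation. Hence, for $v=(c,a,b)\in\cB$,
\begin{gather*}
\Delta\ell_v=6a,\qquad|\nabla\ell_v|^2=4a\ell_v,\qquad\Delta\Phi=6\rho^q,\qquad|\nabla\Phi|^2=4\rho^q\Phi,\\
\nabla\Phi\cdot\nabla\ell_v=2a\Phi+2\rho^q\ell_v-2\ell_v^q .
\end{gather*}
Modulo $\ell_v$ we have $S^2\equiv\Phi\not\equiv0$ and $2S\nabla S\equiv\nabla\Phi+(\Pi/\ell_v)\nabla\ell_v$. Squaring the latter and cancelling $4\Phi$ gives $|\nabla S|^2\equiv\rho^q+a\Pi/\ell_v$. So the two sides of
\begin{equation}\label{eqn_grad}
|\nabla S|^2-\rho^q=\Pi\sum_{v\in\cB}\frac a{\ell_v}
\end{equation}
agree modulo $\Pi$, which has degree $N$ in $z$. Now $S$ is a polynomial of total degree at most $N/2$ in $x,y,z,\rho$. So $S_x$ and $S_z$ have degree at most $N/2-1$ in $z$, and $S_y$ has degree at most $N/2$. Both sides of \eqref{eqn_grad} thus have degree less than $N$ in $z$, and they are equal.

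Since $\ell_v\Delta\ell_v-|\nabla\ell_v|^2=2a\ell_v$, we obtain
\[
\Pi\Delta\Pi-|\nabla\Pi|^2=2\Pi^2\sum_{v\in\cB}\frac a{\ell_v}=2\Pi\bigl(|\nabla S|^2-\rho^q\bigr).
\]
Substituting $\Pi=S^2-\Phi$ and cancelling $2S$ gives
\begin{equation}\label{eqn_lap}
\Pi\Delta S=2S|\nabla S|^2-2\nabla S\cdot\nabla\Phi+2\rho^qS .
\end{equation}
Modulo terms of degree at least $q$ we have $\Phi\equiv1$, $\nabla\Phi\equiv0$, $\rho^q\equiv0$ and $\ell_v^q\equiv a$. In particular $a/\ell_v\equiv\ell_v^{\,q-1}$. The congruences now follow from \eqref{eqn_grad} and \eqref{eqn_lap}.
\end{proof}

\begin{lemma}\label{lem_ODE}
Let $|m|\leq n=O(\sqrt q)$. Then $W_{q-1-n,m}$ is annihilated by an operator
\[
L=\theta^d+\sum_{i<d}A_i(r)\theta^i,\qquad A_i\in\K[r],
\]
where $d$ and the degrees of the $A_i$ are $O(1)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm_S}, $H$ fixes $S$. It also fixes $u_1^{N/2}$, because it consists of squares. An element $(s,t)$ multiplies a monomial of type $(n',m')$ by $s^{-n'}t^{m'}$. Hence all types occurring in $S$ lie in $\Lambda$. Write $S=S_0+S_+$, where $S_0$ is the constant term. As $\Lambda$ has no short vector, every monomial of $S_+$ has degree greater than $\sqrt q/(6k)$. For the same reason, only $O(1)$ types in $\Lambda$ have degree at most $n+2$.

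Choose an integer $E=O(1)$ with $E\sqrt q/(6k)>n+2$. As $p>E$, there is a polynomial $\varphi$ with $\varphi(0)=0$ and
\[
\varphi'(X)\equiv\bigl((S_0+X)^2-1\bigr)^{-1}\pmod{X^E}.
\]
Put $f:=\varphi(S_+)$. By Proposition \ref{prop_PDE}, the polynomial $\Delta f=\varphi'(S_+)\Delta S+\varphi''(S_+)|\nabla S|^2$ has no terms of degree at most $n$. So for each type of degree at most $n+2$, the part of $f$ of that type is harmonic, and so are its partial derivatives.

Since $\varphi'(0)\neq0$, we can write $S_+$ as a power series in $f$. Proposition \ref{prop_PDE} then gives $W\equiv\eta(f)|\nabla f|^2$ modulo terms of degree at least $q$, for some power series $\eta$. Therefore the part of $W$ of type $(n,m)$ is a linear combination of $O(1)$ products. Each product has $O(1)$ factors, and each factor is a harmonic polynomial of a single type.

Let $g(r)$ be the value at $(1,1,r)$ of a harmonic polynomial of type $(n',m')$. With $\vartheta=r\,d/dr$, harmonicity reads
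\[
r(n'-m'-2\vartheta)(n'-m'-1-2\vartheta)g=4\vartheta(\vartheta+m')g .
\]
The coefficient of $\vartheta^2g$ here is $\pm4(1-r)$, and $\theta=(1-r)\vartheta$. So $\theta^2g$ is a combination of $g$ and $\theta g$ whose coefficients are polynomials of degree at most $2$. Let $\mathbf g$ be the column vector of all products obtained from ours by replacing some factors $g$ by $\theta g$. It has length $l=O(1)$, and $\theta\mathbf g=\mathbf A\mathbf g$ for a matrix $\mathbf A$ of polynomials of degree at most $2$. Write $W_{q-1-n,m}=\mathbf e_0\mathbf g$ with a constant row vector $\mathbf e_0$. Then
\[
\theta^sW_{q-1-n,m}=\mathbf e_s\mathbf g,\qquad\text{where }\mathbf e_{s+1}:=\theta\mathbf e_s+\mathbf e_s\mathbf A ,
\]
and the entries of $\mathbf e_s$ have degree at most $2s$.

Let $l'\leq l$ be minimal such that $\mathbf e_{l'}$ lies in the $\K(r)$-span of $\mathbf e_0,\dots,\mathbf e_{l'-1}$. Then all $\mathbf e_s$ lie in this span. By Cramer's rule their coordinates lie in $D^{-1}\K[r]$, where $D$ is a nonzero minor of degree $O(1)$. The space $(D^{-1}\K[r]/\K[r])^{l'}$ has dimension $l'\deg D$ over $\K$. So a nontrivial $\K$-linear combination of the $\mathbf e_s$ with $l'\leq s\leq l'+l'\deg D$ has polynomial coordinates. These have degree $O(1)$, again by Cramer's rule. The resulting relation has constant leading coefficient, and gives $L$.
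\end{proof}

\subsection{The choice of a weight}

\begin{lemma}\label{lem_weight}
There is $(n_1,m_1)\in\Lambda$ with $9|m_1|\leq n_1=O(\sqrt q)$ such that, for $1\leq l\leq k$, the weight $(\alpha,\beta)=(N-ln_1,lm_1)$ has an expansion in digits
\[
(\alpha,\beta)=\sum_{i<e}p^i(\alpha_i,\beta_i)\qquad\text{with}\qquad|\alpha_0|+|\beta_0|\leq p-1-2\sqrt p .
\]
\end{lemma}
\begin{proof}
We use the maximum norm. By Minkowski's second theorem, the two successive minima of $\Lambda$ have product at most $N$. So the second is at most $12k\sqrt q$, and $\Lambda$ has a vector within distance $12k\sqrt q$ of $(120k\sqrt q,0)$. By Dirichlet's approximation theorem, we can multiply it by a positive integer at most $(10k)^2$ so that both coordinates are within $p/(10k)$ of multiples of $p$. Call the result $(n_1,m_1)$. Then $9|m_1|\leq n_1$ and $108\sqrt q\leq n_1=O(\sqrt q)$.

Fix $l$, and put $n=ln_1-2$, $m=lm_1$, $I=n+m$ and $J=n-m$. Then $\alpha=q-1-n$ and $|m|\leq n/8$. So $I$ and $J$ lie between $90\sqrt q$ and $q-1$, and their ratio lies between $7/9$ and $9/7$. If $e=1$, then $(\alpha,\beta)$ is itself a digit, and $p-1-|\alpha|-|\beta|=\min(I,J)$. This proves the lemma for $e=1$.

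Let $e\geq2$. The map $(\alpha_i,\beta_i)\mapsto(I_i,J_i):=(p-1-\alpha_i+\beta_i,\,p-1-\alpha_i-\beta_i)$ identifies the digits with the pairs of integers of equal parity in $[0,2p-2]$. We need an expansion $(I,J)=\sum_ip^i(I_i,J_i)$ in such pairs; it has no nonzero pair with $i\geq e$, because $I,J<q$. Let $\alpha_0,\beta_0$ be the residues of $\alpha,\beta$ of least absolute value. Then $|\alpha_0|+|\beta_0|\leq p/5+1$, which gives the required bound.

Suppose that $s\geq1$ pairs have been chosen, and write
\[
(I,J)=\sum_{i<s}p^i(I_i,J_i)+p^s(I',J').
\]
We keep $I',J'$ non-negative and of equal parity. This holds for $s=1$, since $I,J\geq2p$. There are three cases.
\begin{itemize}
\item If $I',J'$ are even, we finish by doubling the base-$p$ digits of $I'/2$ and $J'/2$.
\item If they are odd and both at least $p$, we take $I_s,J_s$ even and congruent to $I',J'$ modulo $p$. The new remainders are odd, positive and smaller.
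\item If they are odd and, say, $I'\leq p-2$, then $I\leq p^s(p-2)+2(p^s-1)<p^{s+1}$. So $J'\leq J/p^s<9p/7\leq2p-2$, and we finish with $(I_s,J_s)=(I',J')$.\qedhere
\end{itemize}
\end{proof}

\subsection{Elimination of the case}

\begin{proposition}\label{prop_long}
Assume \eqref{eqn_generic}. If $p$ is sufficiently large in terms of $k$, then $\Lambda$ contains a short vector.
\end{proposition}
\begin{proof}
Suppose not, and take $(n_1,m_1)$ from Lemma \ref{lem_weight}. The function $b\bar b$ is constant on $H$-orbits. So it takes $\nu\leq k$ values $\lambda_1,\dots,\lambda_\nu$ on the points $(1,a,b)\in\cB$. By \eqref{eqn_generic}, $\nu\geq1$ and no $\lambda_o$ is $0$ or $1$. For $(\alpha,\beta)=(N-ln_1,lm_1)$, put
\[
\phi_o:=\sum\bar a^\alpha\bar b^\beta=(1-\lambda_o)\sum\bigl(\bar a^{-n_1}\bar b^{m_1}\bigr)^l,
\]
where the sums run over the points $(1,a,b)\in\cB$ with $b\bar b=\lambda_o$. The nonzero element $\bar a^{-n_1}\bar b^{m_1}$ is constant on $H$-orbits. There are at most $k<p$ orbits, and those in the sum have length $|H|$, which is prime to $p$. By the Vandermonde determinant, $\phi_1\neq0$ for some $1\leq l\leq k$. Fix such an $l$. Let $(\alpha_0,\beta_0)$ be the digit given by Lemma \ref{lem_weight}, and write $(\alpha,\beta)=(\alpha_0,\beta_0)+p(\alpha^*,\beta^*)$.

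\emph{Step 1: the expansion of $W_{\alpha,\beta}$.}
Write $\ell_v^{\,q-1}=\ell_v^{\,p-1}(\ell_v^{\,q/p-1})^p$. By Subsection \ref{sec:2_SL2}, $W_{\alpha,\beta}$ is a $\K[r^p]$-linear combination of the polynomials $y$ attached to the terms whose digits are congruent to $(\alpha,\beta)$. From now on, $y_j$, $h_j$ and $n_j$ refer to the digit $(\alpha_0,\beta_0)$. Let $j_{\max}\geq\sqrt p-1$ be the largest $j$ with $n_j\leq p-1$. For $j<j_{\max}$, the points with $c=0$ do not contribute to the coefficient of $y_j$. By \eqref{eqn_Kdef}, \eqref{eqn_K1} and \eqref{eqn_Krec}, this coefficient is $2h_jU_j$, where
\[
U_j:=\sum_{o=1}^\nu\gamma_o\,y_j(\lambda_o),\qquad\gamma_o:=\phi_o\,K^{(e-1)}_{\alpha^*,\beta^*}(r,\lambda_o)^p\in\K[r^p].
\]
By Lemma \ref{lem_digits}(2), $\gamma_1\neq0$.

\emph{Step 2: two recurrences.}
Put $(\cJ U)_j:=U_{j+1}+B_jU_j+C_jU_{j-1}$. By (J3), the sequence $y_j(\lambda_o)$ is an eigenvector of $\cJ$ with eigenvalue $\lambda_o$. So for $O(1)\leq j\leq j_{\max}-O(1)$,
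\begin{equation}\label{eqn_rec1}
\Bigl(\prod_{o=1}^\nu(\cJ-\lambda_o)\,U\Bigr)_j=0 .
\end{equation}
Consider a recurrence $\sum_ia_i(j)U_{j+i}=0$ whose coefficients are rational functions of $j$, regular at $j=\infty$. We define its \emph{symbol} to be $\sum_ia_i(\infty)Z^i$. The symbol of \eqref{eqn_rec1} is
\[
\Sigma_1=\prod_{o=1}^\nu\Bigl(Z+\frac12-\lambda_o+\frac1{16Z}\Bigr).
\]

Let $L$ be the operator of Lemma \ref{lem_ODE} that annihilates $W_{\alpha,\beta}$. Choose $D=O(1)$ such that $s+t\leq D$ for every monomial $r^s\theta^t$ of $L$. Let $y'$ belong to any term in the expansion of $W_{\alpha,\beta}$, with parameter $n'$. In characteristic zero, (J2) and (J3) show that
\[
\prod_{|i|\leq D}\bigl(\cC-(n'+2i+1)^2\bigr)
\]
annihilates $r^s\theta^ty'$. This identity is $p$-integral, so the same operator annihilates $Ly'$ in characteristic $p$.

Let $3D+3\leq j\leq j_{\max}-3D-3$. It follows that $Ly'$ has no component in the generalized eigenspace of $\cC$ for $(n_j+1)^2$, unless $(n'+1)^2\equiv(n_{j+i}+1)^2\pmod p$ for some $|i|\leq D$. In that case $y'=y_{j+i}$, by Lemma \ref{lem_digits}(1). For these polynomials the denominators in (J3) are prime to $p$, and (J3) gives
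\[
Ly_j=\sum_{|i|\leq D}c_i(j)y_{j+i}.
\]
Here the $c_i$ are rational functions of degree $O(1)$. The quotients $c_i(j)/j^d$ are regular at $\infty$, where their values are the coefficients of $Y^i$ in $\bigl(\frac1{16Y}-Y\bigr)^d$. The operators $L$ and $\cC$ are linear over $\K[r^p]$. Projecting $LW_{\alpha,\beta}=0$ to the generalized eigenspace above, we obtain
\begin{equation}\label{eqn_rec2}
\sum_{|i|\leq D}\frac{c_i(j-i)}{j^d}\,\frac{h_{j-i}}{h_j}\,U_{j-i}=0 .
\end{equation}
Since $h_{j-i}/h_j$ has the value $16^{-i}$ at $\infty$, the symbol of \eqref{eqn_rec2} is
\[
\Sigma_2=\Bigl(Z-\frac1{16Z}\Bigr)^d .
\]

\emph{Step 3: the contradiction.}
The only possible roots of $\Sigma_2$ are $\pm\frac14$. At these points the factors of $\Sigma_1$ are $1-\lambda_o$ and $-\lambda_o$, which are nonzero. So $\Sigma_1$ and $\Sigma_2$ are coprime. Also, the coefficients of $Z^{\nu}$ and $Z^{-\nu}$ in $\Sigma_1$ are nonzero. Hence every Laurent polynomial with exponents in $[-D-\nu,D+\nu]$ can be written as $F_1\Sigma_1+F_2\Sigma_2$, where $F_1$ has exponents in $[-D,D]$ and $F_2$ has exponents in $[-\nu,\nu]$. To see this, first choose $F_2$ modulo $\Sigma_1$, and then divide by $\Sigma_1$.

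Take \eqref{eqn_rec1} at the indices $j+i$ with $|i|\leq D$, and \eqref{eqn_rec2} at the indices $j+i$ with $|i|\leq\nu$. These are $O(1)$ linear equations in the unknowns $U_{j+i}$, $|i|\leq D+\nu$. The entries of their matrix are rational functions of $j$ of degree $O(1)$. We have just shown that the matrix has full column rank at $j=\infty$. So some maximal minor is a nonzero rational function of degree $O(1)$. The equations hold for at least $\sqrt p-O(1)$ values of $j$, which are distinct modulo $p$. For large $p$ we can therefore choose $j$ at which all entries are defined and this minor is nonzero. Then $U_{j+i}=0$ for $|i|\leq\nu$.

Applying $\prod_{o\neq1}(\cJ-\lambda_o)$ gives $\gamma_1y_j(\lambda_1)=\gamma_1y_{j+1}(\lambda_1)=0$. Since $\gamma_1\neq0$, both values vanish. By (J3), $C_1,\dots,C_j$ are defined and nonzero modulo $p$. Running the three-term recurrence downwards gives $y_0(\lambda_1)=0$. This is impossible, because $\lambda_1\neq0,1$.
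\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_torus}]
Let $H_0$ be the given subgroup of $T$. Its subgroup $H$ of squares has index at most $4$, so the assumptions of Section \ref{sec:3} hold with $4k$ in place of $k$. If \eqref{eqn_generic} fails, then $\cB$ is classical, Kantor semifield or Fisher, by Lemma \ref{lem_conic} and Theorem \ref{thm_known}. Otherwise $\Lambda$ contains a short vector by Proposition \ref{prop_long}, and Proposition \ref{prop_short} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $p_0(k):=\max\{59,\,p_1(\lceil c_0k\rceil)\}$. If $G$ is non-solvable, use Theorem \ref{thm_LX}. If $\cB$ lies in a hyperplane, use Theorem \ref{thm_known}. In the remaining case, Lemma \ref{lem_group} provides a subgroup of $T$ to which Theorem \ref{thm_torus} applies.
\end{proof}

\section{Concluding remarks}\label{sec:5}

In terms of flocks, Corollary \ref{cor_main} concerns the flocks of a quadratic cone that are isomorphic to all of their derived flocks. When $p>p_0(\gcd(e,q+1))$, each such flock comes from one of the five families. A single bound on $p$ serves for all $e$ when $G_0$ is transitive, or when $e$ is a power of $2$, since then $\gcd(e,q+1)\leq2$.

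We expect that only finitely many transitive BLT-sets lie outside the five families, over all finite fields of odd order together. We have not proved this. By Corollary \ref{cor_main}, any further infinite family must have $e\to\infty$, and its characteristic must be bounded in terms of $\gcd(e,q+1)$. Theorem \ref{thm_S} holds in every odd characteristic, and so do the identities \eqref{eqn_grad} and \eqref{eqn_lap}. The essential use of large $p$ is in Step 3 of the proof of Proposition \ref{prop_long}, where the number of terms belonging to a single digit must exceed the degree of a minor. An argument using several digits at once might reach small characteristic. It also remains to list the sporadic examples, even over prime fields; this would need a far smaller value of $p_0(1)$ than our proof gives.

\end{document}
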